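\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Af}{\mathbb A_{K,f}}
\newcommand{\ok}{\mathcal O_K}
\newcommand{\oh}{\widehat{\mathcal O}_K}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{On arithmetic models of Bost-Connes systems: a short proof}
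\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yalkinoglu's theorem that the endomotive attached to the Deligne-Ribet monoid is an arithmetic subalgebra of the Bost-Connes system of any number field. The proof maps the integral ideals into the finite quotients of the Bost-Connes space and reads off the Deligne-Ribet equivalence relation from the kernel of the reciprocity map. It uses neither $\Lambda$-rings nor any earlier result on the structure of the Deligne-Ribet monoid. In a final section we correct the description of the time evolution by counting measures.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
The purpose of this paper is to simplify the proof of the main theorem of \cite{Y}, which settled a problem originating with Bost and Connes \cite{BC}.

\medskip\noindent
Ha and Paugam \cite{HP} attached to a number field $K$ a $C^*$-dynamical system $\mathcal A_K=(A_K,\sigma_t)$, its \textbf{BC-system}, with symmetry group $G=\Gal(K^{ab}/K)$. Its equilibrium states were determined by Laca, Larsen and Neshveyev \cite{LLN}. A $K$-subalgebra $\mathcal E\subset A_K$ is called an \textbf{arithmetic subalgebra}, and is said to give an \textbf{arithmetic model}, if it has the following properties (numbered as in \cite{Y}).
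\begin{itemize}
\item[(v)] The values on $\mathcal E$ of each extremal $KMS_\infty$-state $\varrho$ lie in $K^{ab}$ and generate it over $K$.
\item[(vi)] The pull-back ${}^\nu\!\varrho$ of such a state by $\nu\in G$ satisfies ${}^\nu\!\varrho(z)=\nu^{-1}(\varrho(z))$ for all $z\in\mathcal E$.
\item[(vii)] $\mathcal E\otimes_K\C$ is a dense subalgebra of $A_K$.
\end{itemize}
Arithmetic models were found for $\Q$ in \cite{BC}, and for imaginary quadratic fields by Connes, Marcolli and Ramachandran \cite{CMR}. For general $K$, Yalkinoglu built an algebraic endomotive $\mathcal E_K=E_K\rtimes I_K$, in the sense of \cite{CCM}, out of the Deligne-Ribet monoid $\DR_K$. His main result is the following.

\begin{theorem}[{\cite[Theorem 0.2]{Y}}]\label{main}
Let $K$ be any number field. The analytic endomotive of $\mathcal E_K$ is naturally isomorphic to $A_K$, and $\mathcal E_K$ is thereby an arithmetic subalgebra of $\mathcal A_K$.
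\end{theorem}

\noindent
The difficulty is that $\mathcal E_K$ is defined by congruences between ideals, whereas $A_K$ is defined by an adelic space $Y_K$. The two are compared in \cite[Proposition 7.2]{Y} by a map $Y_K\to\DR_K$. Its construction and equivariance rest on a homomorphism $\oh\to\DR_K$ and on several propositions of Deligne and Ribet \cite{DR}. Its bijectivity is checked by decomposing both sides along the divisors of a conductor and using exact sequences of ray class groups. The endomotive itself is obtained from the classification of $\Lambda$-rings by Borger and de Smit \cite{BdS}; see also \cite[Section 4]{BdS} for further descriptions of the monoid. In the appendix to \cite{Y}, Neshveyev gives a much shorter proof that \emph{some} arithmetic subalgebra exists, using Galois-equivariant functions on $Y_K$. To recognize his algebra as $\mathcal E_K$, however, he relies on the same comparison.

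\medskip\noindent
Our key observation is that the comparison is immediate in the opposite direction. The definition of the BC-system already contains a map from the integral ideals to $Y_K$, namely $(s)\mapsto[s,[s]^{-1}]$. When one writes out the condition that two ideals have the same image modulo $\ff$, one obtains the definition of the Deligne-Ribet relation. Surjectivity modulo $\ff$ is the Chinese remainder theorem. This is Proposition \ref{key}. Its only other input is the idelic description of ray class fields, and everything we need about $\DR_K$ then follows from the adelic side.

The map from ideals to $Y_K$ was also used by Cornelissen, Li, Marcolli and Smit \cite[Lemma 4.1]{CLMS}, who deduced the density of its image from Chebotarev's theorem. Our final verification of (v)--(vii) follows Neshveyev's idea of working with equivariant functions, and we claim no novelty for that step.

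\medskip\noindent
The theorem in \cite{Y} is also phrased for the measured analytic endomotive $\mathcal E_K^{mean}$, which is identified with $\mathcal A_K$ in \cite[Theorem 0.1]{Y}. Here a correction is needed. The definition of $\mathcal E_K^{mean}$ requires the normalized counting measures $\mu_\ff$ on the finite quotients $\DR_\ff$ of $\DR_K$ to form a projective system, and in general they do not. The identification survives if the projective limit is replaced by a suitable weak limit.

\begin{theorem}\label{time}
The measures $\mu_\ff$ form a projective system if and only if $K=\Q$. For every $K$, they converge along a suitable cofinal chain of ideals to a measure $\mu$ whose state on $A_K$ is faithful and has modular group $\sigma_t$. With this measure, $\mathcal E_K^{mean}\cong\mathcal A_K$.
\end{theorem}

\noindent
The proof of Theorem \ref{main} does not use Theorem \ref{time}. We do not treat the uniqueness and functoriality results of \cite{Y}.

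\subsection*{Notations and Conventions}
We regard $K\subset K^{ab}\subset\overline K$ as subfields of $\C$. Let $I_K$ be the monoid of non-zero ideals of $\ok$, let $N$ be the absolute norm, and let $K_+^\times$ be the group of totally positive elements. We write $\Af\supset\oh$ for the finite and the integral finite adeles, and $(s)$ for the ideal of a finite idele $s$. For $\ff\in I_K$ let $K_\ff$ be the strict ray class field modulo $\ff$, and put
\[
G_\ff=\Gal(K_\ff/K),\qquad W_\ff=\{u\in\oh^\times : u\equiv1 \bmod \ff\}.
\]
Let $[\cdot]:\Af^\times\to G$ be the reciprocity map and $[s]_\ff$ the restriction of $[s]$ to $K_\ff$. From class field theory \cite[Chapter VI]{N} we use that $K^{ab}=\bigcup_\ff K_\ff$ and that
\begin{equation}\label{cft}
[\cdot]_\ff:\Af^\times\longrightarrow G_\ff\quad\text{is surjective with kernel } K_+^\times W_\ff .
\end{equation}
We normalize so that $[s]_\ff^{-1}$ is the Artin symbol of $(s)$ whenever $s$ has component $1$ at the primes dividing $\ff$. The opposite normalization is converted into ours by inverting the Galois coordinate of $Y_K$, as is done in the map of \cite[Proposition 7.2]{Y}.

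\section{BC-systems}
\noindent
We take the following from \cite[Sections 1 and 2]{LLN}. The space
\[
Y_K=(\oh\times G)/\oh^\times,\qquad u\cdot(r,\alpha)=(ur,[u]^{-1}\alpha),
\]
is a compact commutative monoid. An element $\nu\in G$ acts on it as multiplication by $[1,\nu]$, and an ideal $\fa=(s)\in I_K$ acts as multiplication by
\[
j(\fa)=[s,[s]^{-1}].
\]
Multiplication by $s$ is a homeomorphism of $\oh$ onto a clopen subset. Hence $\fa$ acts as a $G$-equivariant homeomorphism of $Y_K$ onto a clopen subset $\fa Y_K$. For $f\in C(Y_K)$ put
\begin{equation}\label{rho}
\rho_\fa(f)(\fa y)=f(y),\qquad \rho_\fa(f)=0\ \text{ outside }\fa Y_K .
\end{equation}
The $C^*$-algebra $A_K=C(Y_K)\rtimes I_K$ is generated by $C(Y_K)$ and elements $U_\fa$ subject to
\begin{equation}\label{rel}
U_\fa^*U_\fa=1,\qquad U_\fa U_\fb=U_{\fa\fb},\qquad U_\fa^*U_\fb^*=U_{\fa\fb}^*,\qquad U_\fa fU_\fa^*=\rho_\fa(f).
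\end{equation}
The time evolution $\sigma_t$ fixes $C(Y_K)$ and multiplies $U_\fa$ by $N(\fa)^{it}$. The symmetry $\nu\in G$ fixes the $U_\fa$ and sends $f$ to $f(\nu^{-1}\,\cdot)$.

Being a corner in a crossed product by the group of fractional ideals, $A_K$ has a faithful conditional expectation $P:A_K\to C(Y_K)$. It commutes with the symmetries and is given by
\begin{equation}\label{P}
P(U_\fa^*fU_\fb)=\delta_{\fa,\fb}\,f(\fa\,\cdot).
\end{equation}
By \cite[Proposition 1.3 and Theorem 2.1]{LLN}, the extremal $KMS_\infty$-states are
\begin{equation}\label{states}
\varrho_\omega(z)=P(z)(\omega),\qquad \omega=[1,\alpha],\ \alpha\in G .
\end{equation}

\section{The Deligne-Ribet monoid}
\noindent
For $\fa,\fb,\ff\in I_K$ one writes
\[
\fa\sim_\ff\fb\quad\text{if}\quad \fa=x\fb\ \text{ for some } x\in K_+^\times\cap(1+\ff\fb^{-1}),
\]
and sets $\DR_\ff=I_K/{\sim_\ff}$ and $\DR_K=\varprojlim\DR_\ff$. An element $\nu\in G$ acts on $\DR_\ff$ as multiplication by any $\fc\in I_K$ that is prime to $\ff$ and has Artin symbol $\nu|_{K_\ff}$. We need only these definitions.

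We compare $\DR_\ff$ with the finite quotient
\[
Y_\ff=(\ok/\ff\times G_\ff)/\oh^\times
\]
of $Y_K$. Note that $Y_K=\varprojlim Y_\ff$, because $\oh\times G=\varprojlim(\ok/\ff\times G_\ff)$ and the group $\oh^\times$ is compact. Let $j_\ff:I_K\to Y_\ff$ be the homomorphism induced by $j$.

\begin{proposition}\label{key}
The map $j_\ff$ induces a $G$-equivariant isomorphism of monoids $\DR_\ff\cong Y_\ff$. Hence $\DR_K\cong Y_K$ as topological monoids, compatibly with the actions of $I_K$ and $G$.
\end{proposition}

\begin{proof}
Let $\fa=(s)$ and $\fb=(t)$. By \eqref{cft}, we have $j_\ff(\fa)=j_\ff(\fb)$ if and only if some $u\in\oh^\times$ satisfies $us\equiv t \bmod \ff$ and $us\in tK_+^\times W_\ff$. The factor from $W_\ff$ can be absorbed into $u$ without affecting the congruence. So the condition is that, for some $x\in K_+^\times$,
\[
xt\in s\,\oh^\times\qquad\text{and}\qquad (x-1)t\in\ff\oh .
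\]
This says that $\fa=x\fb$ and $x\in1+\ff\fb^{-1}$, which is the definition of $\fa\sim_\ff\fb$.

For surjectivity, note that $K_+^\times$ is dense in $\Af$. Indeed, $K$ is dense by the Chinese remainder theorem, and $x\in K$ is the limit of the elements $x+n!$, which lie in $K_+^\times$ for large $n$. By \eqref{cft}, any point of $Y_\ff$ is of the form $[r,[t]_\ff^{-1}]$ with $r\in\oh$ and $t\in\Af^\times$. Choose $x\in K_+^\times$ in the open set $t^{-1}(r+\ff\oh)$. Then the ideal $(xt)$ is integral and maps to the given point.

Finally, write an ideal $\fc$ prime to $\ff$ as $(s)$, where $s$ has component $1$ at the primes dividing $\ff$. Then $j_\ff(\fc)=[1,[s]_\ff^{-1}]$, and $[s]_\ff^{-1}$ is the Artin symbol of $\fc$. This is the $G$-equivariance.
\end{proof}

\noindent
From now on we identify $\DR_\ff=Y_\ff$ and $\DR_K=Y_K$. By the \textbf{type} of $[r,\alpha]\in Y_\ff$ we mean the annihilator of $r\in\ok/\ff$, which is a divisor of $\ff$.

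\begin{lemma}\label{orbits}
For each $\fd\mid\ff$, the points of type $\fd$ form one $G$-orbit, with stabilizer $\Gal(K^{ab}/K_\fd)$.
\end{lemma}

\begin{proof}
The residues with annihilator $\fd$ are the generators of the module $\ff\fd^{-1}/\ff\cong\ok/\fd$. The group $\oh^\times$ permutes them transitively with stabilizer $W_\fd$. So the points of type $\fd$ form the $G$-set $G_\ff/[W_\fd]_\ff$, which is $G_\fd$ by \eqref{cft}.
\end{proof}

\section{The endomotive $\mathcal E_K$}
\noindent
Let $E_\ff$ be the finite \'etale $K$-algebra whose Galois set $\Hom_{K\text{-alg}}(E_\ff,\overline K)$ is $\DR_\ff$. In other words, $E_\ff$ is the algebra of $G$-equivariant maps $\DR_\ff\to K^{ab}$. By Lemma \ref{orbits}, evaluation at any chosen point of each orbit gives the first of the isomorphisms
\begin{equation}\label{split}
E_\ff\cong\prod_{\fd\mid\ff}K_\fd,\qquad E_\ff\otimes_K\C\cong C(Y_\ff).
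\end{equation}
The second is the natural map. On the orbit of type $\fd$ it is the usual isomorphism $K_\fd\otimes_K\C\cong\C^{G_\fd}$, $x\otimes1\mapsto(\nu x)_\nu$.

By Proposition \ref{key}, the algebra $E_K=\varinjlim E_\ff$ consists of the locally constant $G$-equivariant maps $Y_K\to K^{ab}$. It is therefore preserved by $\rho_\fa$ and by $f\mapsto f(\fa\,\cdot)$, and these are mutually inverse isomorphisms between $E_K$ and $\rho_\fa(1)E_K$. Thus we have an \textbf{algebraic endomotive}
\[
\mathcal E_K=E_K\rtimes I_K ,
\]
the $K$-algebra generated by $E_K$ and symbols $U_\fa,U_\fa^*$ with the relations \eqref{rel}.

This is the endomotive of \cite[Section 6]{Y}, where $\rho_\fa$ is likewise defined by inverting multiplication by $\fa$ on $\DR_K$; compare \cite[Section 2]{Y2}. The theorem of Borger and de Smit provides, in addition, an integral $\Lambda$-structure on $E_\ff$, but that structure does not enter the crossed product.

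\section{Proof of Theorem \ref{main}}

\subsection{Step One: the embedding}
The analytic endomotive of $\mathcal E_K$ is by definition $C(\DR_K)\rtimes I_K$. By Proposition \ref{key} this is $A_K$, with the same action of $G$. By \eqref{split}, the algebra $E_K\otimes_K\C$ consists of all locally constant functions on $Y_K$, so it is dense in $C(Y_K)$. Hence the natural map $\mathcal E_K\otimes_K\C\to A_K$ has dense image.

Its injectivity is a formal property of crossed products, which we check for completeness. The relations \eqref{rel} give
\[
U_\fb f=\rho_\fb(f)U_\fb,\quad fU_\fc^*=U_\fc^*\rho_\fc(f),\quad
U_\fb U_\fc^*=U_\fc^*\rho_{\fb\fc}(1)U_\fb,\quad
U_\fa^*fU_\fb=U_{\fa\fc}^*\rho_\fc(f)U_{\fb\fc}.
\]
So every element of $\mathcal E_K$, respectively $\mathcal E_K\otimes_K\C$, is a finite sum
\begin{equation}\label{normal}
z=\sum_\fb U_\fa^*f_\fb U_\fb
\end{equation}
with a single $\fa$ and with $f_\fb$ in $E_K$, respectively $E_K\otimes_K\C$. Replacing $f_\fb$ by $\rho_\fa(1)f_\fb\rho_\fb(1)$ does not change $z$. After this replacement, \eqref{P} gives $f_\fb=\rho_\fb(P(U_\fb^*U_\fa z))$ in $A_K$. So if $z$ maps to zero, all $f_\fb$ vanish. This proves (vii).

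\subsection{Step Two: the values of the states}
Let $\varrho_\omega$ be as in \eqref{states} and let $z\in\mathcal E_K$. By \eqref{normal} and \eqref{P}, the function $P(z)$ belongs to $E_K$. Hence $\varrho_\omega(z)=P(z)(\omega)\in K^{ab}$, and
\[
{}^\nu\!\varrho_\omega(z)=P(z)(\nu^{-1}\omega)=\nu^{-1}\bigl(P(z)(\omega)\bigr)=\nu^{-1}\bigl(\varrho_\omega(z)\bigr).
\]
This is (vi). The image of $\omega=[1,\alpha]$ in $Y_\ff$ has type $\ff$, so $\varrho_\omega(E_\ff)=K_\ff$ by \eqref{split}. Therefore $\varrho_\omega(\mathcal E_K)=K^{ab}$, which gives (v) and completes the proof. \qed

\section{On the time evolution and proof of Theorem \ref{time}}
\noindent
In \cite[Section 2.3]{Y}, an endomotive is called \emph{uniform} if the normalized counting measures on its finite levels form a projective system. The measured analytic endomotive is then the analytic endomotive, equipped with the modular group of the state defined by the limit measure.

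The uniformity of $\mathcal E_K$ is derived in \cite[Section 7.2]{Y} from a formula making $|\DR_\ff|$ proportional to $N(\ff)$. This formula fails already for $K=\Q(i)$, where the definition gives $\DR_\ff=(\ok/\ff)/\{\pm1,\pm i\}$. Here $\DR_{(2)}$ has three elements and its quotient $\DR_{(1+i)}$ has two, so the counting measures cannot be compatible.

\medskip\noindent
Let $\mu$ be the image on $Y_K$ of the product of the normalized Haar measures of $(\oh,+)$ and $G$. Put $\varphi(\fd)=|(\ok/\fd)^\times|$ and $h(\fd)=|G_\fd|$. Let $\Gamma$ be the group of totally positive units of $\ok$, and $\Gamma_\fd=\Gamma\cap W_\fd$. By \eqref{cft}, the kernel of $G_\fd\to G_{(1)}$ is $\oh^\times/\Gamma W_\fd$, so
\begin{equation}\label{h}
h(\fd)=h(1)\,\varphi(\fd)/[\Gamma:\Gamma_\fd].
\end{equation}
By Lemma \ref{orbits} and its proof, the orbit of type $\fd$ in $Y_\ff$ has $h(\fd)$ points and has $\mu$-mass $\varphi(\fd)/N(\ff)$.

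We use a theorem of Chevalley \cite[Th\'eor\`eme 1]{Ch}. Given a finitely generated subgroup of $K^\times$ and positive integers $q$ and $b$, there is a positive integer $n$ prime to $b$ such that every element of the subgroup congruent to $1$ modulo $n$ is a $q$-th power in the subgroup.

\begin{proposition}\label{limit}
There is a cofinal chain $\ff_1\mid\ff_2\mid\cdots$ in $I_K$ such that, for every $\fm\in I_K$, the images of the $\mu_{\ff_i}$ on $Y_\fm$ converge to the image of $\mu$.
\end{proposition}

\begin{proof}
Fix $\fm$. Chevalley's theorem for $\Gamma$, with $q=\varphi(\fm)$ and $b=N(\fm)$, gives an ideal $\fn$ prime to $\fm$ with $\Gamma_\fn\subset\Gamma_\fm$. For $k\ge1$, the image of $\mu_{\fm\fn^k}$ on $Y_\fm$ is $G$-invariant, and it gives the orbit of type $\fd\mid\fm$ a mass proportional to
\[
S_\fd=\sum_{\fe\mid\fn^k}h(\fd\fe).
\]
If $\fn\mid\fe$, then $\Gamma_{\fd\fe}=\Gamma_\fe$, so $h(\fd\fe)=\varphi(\fd)h(\fe)$ by \eqref{h}. These terms contribute $\varphi(\fd)T$, where $T=\sum_{\fn\mid\fe\mid\fn^k}h(\fe)$.

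To bound the other terms, let $\fp$ occur in $\fn$ with exponent $a\ge1$. With the other exponents of $\fe$ fixed, $h(\fd\fe)$ is a non-decreasing function of $v_\fp(\fe)\in\{0,\dots,ka\}$. So the terms with $v_\fp(\fe)<a$ contribute at most $S_\fd/k$. If $\fn$ has $w$ prime divisors, it follows that
\[
(1-w/k)\,S_\fd\le\varphi(\fd)\,T\le S_\fd .
\]
Hence $S_\fd/T\to\varphi(\fd)$ as $k\to\infty$, and the images of $\mu_{\fm\fn^k}$ on $Y_\fm$ converge to that of $\mu$.

Now put $\ff_0=(1)$. Given $\ff_{i-1}$, let $\fm_i=i!\,\ff_{i-1}$, and choose a multiple $\ff_i$ of $\fm_i$ such that the images of $\mu_{\ff_i}$ and $\mu$ on $Y_{\fm_i}$ differ by less than $1/i$ in total variation. Every ideal divides $\fm_i$ for large $i$, so this chain has the required property.
\end{proof}

\begin{corollary}\label{uniform}
The measures $\mu_\ff$ form a projective system if and only if $K=\Q$, and in that case their projective limit is $\mu$.
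\end{corollary}

\begin{proof}
For $K=\Q$ we have $\DR_{(n)}=\mathbb Z/n\mathbb Z$, and the measures are compatible. Conversely, suppose that they are compatible. By Proposition \ref{limit}, each $\mu_\ff$ is then the image of $\mu$. By \eqref{h}, this image gives a point of type $\fd$ the mass $[\Gamma:\Gamma_\fd]/(h(1)N(\ff))$. Comparing $\fd=(1)$ with $\fd=\ff$ shows that $\Gamma=\Gamma_\ff$ for all $\ff$, so $\Gamma$ is trivial. By Dirichlet's unit theorem, $K$ is $\Q$ or imaginary quadratic. The second case is excluded, since there $-1\in\Gamma$.
\end{proof}

\noindent
We therefore form $\mathcal E_K^{mean}$ with the limit measure $\mu$ of Proposition \ref{limit}. This agrees with the original definition whenever that definition applies. We make no claim about limits along other chains.

\begin{proof}[Proof of Theorem \ref{time}]
It remains to identify the modular group of the state $z\mapsto\int P(z)\,d\mu$. This state is faithful, because $P$ is faithful and $\mu$ has full support. By \cite[proof of Theorem 2.1(ii)]{LLN} it is the $KMS_1$-state of $\mathcal A_K$. The GNS vector of a KMS state is separating for the generated von Neumann algebra, and its modular group extends the given dynamics \cite[Section 5.3.1]{BR}. Here, as in \cite{Y}, modular time is oriented so that the state is KMS at $\beta=1$. So the modular group preserves $A_K$ and restricts to $\sigma_t$. Thus $\mathcal E_K^{mean}\cong\mathcal A_K$, and by Theorem \ref{main} it has $\mathcal E_K$ as an arithmetic subalgebra.
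\end{proof}

\end{document}
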